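\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
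\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Y}{\rotatebox[origin=c]{180}{$Y$}}
\newcommand{\tY}{\widetilde{\Y}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\zz}{(\!(z^{-1})\!)}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Integral multiplicative vertex bialgebras\\ from quivers with potential}
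\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu showed that the localized preprojective K-theoretic Hall algebra (KHA) of a quiver is a multiplicative vertex bialgebra. We prove this without localization, and for any torus, for the KHAs of deformed preprojective algebras, of all symmetrizable Cartan matrices, and of all consistent dimer models. For an arbitrary quiver with potential, the structure exists if and only if the K\"unneth formula holds. We classify the graded quivers over which it exists for every bilinear potential.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite[Theorems 3.3.3 and 4.2.13]{Liu}, Liu proves that the preprojective KHA of Varagnolo and Vasserot \cite{VV} is a multiplicative vertex bialgebra, after base change from the representation ring $\bk_\sT$ of a torus $\sT$ to its fraction field. Cohomological versions appear in \cite{Lat,JKL}. The coproduct is a twisted pullback along the direct sum map. It therefore lands in the K-group of a product of stacks, and localization is used to identify this group with a tensor product.

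The construction makes sense for P\u{a}durariu's critical KHA \cite{Pad} of any quiver with potential $(Q,W)$, and Liu observes that it succeeds whenever a K\"unneth formula is available \cite[Remarks 3.3.9 and 4.2.14]{Liu}. Zhou and Zhu \cite[Theorem 1.1]{ZZ} recently proved that formula over $\bk_\sT$ for preprojective stacks with the full torus, which removes the localization from Liu's theorem. This paper asks how far beyond preprojective algebras the integral theorem extends.

\begin{theorem}[Special cases of main theorems]
Let $(Q,W)$ be one of the following, and let $\sT$ be any torus, possibly trivial, which scales the edges and preserves $W$:
\begin{enumerate}
\item (Example~\ref{ex:main}) a tripled quiver with the potential of a deformed preprojective algebra, for any deformation parameter;
\item (Example~\ref{ex:main}) the quiver with potential of any symmetrizable Cartan matrix;
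\item (Theorem~\ref{thm:dimer}) the quiver with potential of any consistent dimer model.
\end{enumerate}
Then the critical KHA of $(Q,W)$ satisfies the K\"unneth formula and is a multiplicative vertex bialgebra over $\bk_\sT$.
\end{theorem}

Case (ii) contains the quivers attached to non-simply-laced quantum loop algebras. Case (iii) covers every affine toric Calabi--Yau threefold.

To state the general results, we call a quiver $\Lambda$ with $\bZ$-graded edges {\it admissible} if each connected component is either a Dynkin quiver or an arbitrarily oriented cycle of non-zero degree. A {\it bilinear extension} of $\Lambda$ adds two sets of edges $A$ and $B$, and a homogeneous potential each of whose terms is either bilinear in $A$ and $B$ or involves neither (Definition~\ref{def:bilinear}). For instance, a tripled quiver is a bilinear extension of its added loops. A {\it cut} is a set of edges which every term of the potential passes through exactly once.

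\begin{theorem}[Main theorems]
\leavevmode
\begin{enumerate}
\item (Theorem~\ref{thm:criterion}) For any $(Q,W)$ and any commutative $\bk_\sT$-algebra $R$, Liu's coproduct makes the KHA into a vertex bialgebra over $R$ if and only if the K\"unneth formula holds over $R$.
\item (Theorem~\ref{thm:admissible}, Proposition~\ref{prop:mutation}) This is the case, for all $\sT$ and $R$, if $(Q,W)$ has a cut and is a bilinear extension of an admissible graded quiver, or is related to one by premutations.
\item (Theorem~\ref{thm:sharp}) Every non-admissible graded quiver has a bilinear extension with a cut whose KHA is not a vertex bialgebra over $\bk_\sT$, nor over $\bk_\sT\otimes\bQ$, for any $\sT$.
\end{enumerate}
\end{theorem}

Sufficiency in (i) is Liu's observation, for which we give a full proof. Necessity is new. Combined with the failure of the K\"unneth formula for a three-loop quiver in \cite[Example 1.3]{ZZ}, it shows that the theorem for {\it all} quivers with potential is false. Parts (ii) and (iii) say that admissibility is the exact condition on $\Lambda$. They do not decide the question for each individual potential over a non-admissible quiver.

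The closest precedent for (ii) is \cite{ZZ}. As there, and as in earlier work on linear schemes \cite{JK}, we prove a K\"unneth formula for K-theory spectra by stratification. For preprojective stacks, the strata record Jordan types and coincidences of eigenvalues. In general, {\it distinct} eigenvalues also interact, along curves such as $u^m=cv^n$, so we stratify by clusters of interacting eigenvalues. The use of two cuts and of mutations comes from motivic Donaldson--Thomas theory \cite{MN,MP,Nag}. To reach all dimer models, we observe that the normal forms of Fock and Marshakov \cite{FM}, see also \cite{GG}, are bilinear extensions of admissible quivers. The obstruction used in (iii) extends the one in \cite[Example 1.3]{ZZ}.

\subsection{Outline of the paper}

Section~\ref{sec:K} fixes notation and introduces Tate stacks, which satisfy the K\"unneth formula against every other stack. Section~\ref{sec:vertex} proves product-coproduct compatibility with no K\"unneth assumption and deduces (i). Section~\ref{sec:tate} proves (ii) and the three special cases. Section~\ref{sec:sharp} proves (iii).

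\section{Equivariant K-theory}\label{sec:K}

\subsection{Notation and review}

\subsubsection{}

Schemes are quasi-projective over $\bC$, and $\bk_\sG$ is the representation ring of a group $\sG$. A {\it stack} is a quotient $[X/G]$ by a linear algebraic group, together with an action of a torus $\sT$ on $X$ commuting with $G$. All maps, bundles and substacks are $\sT$-equivariant, and $\sT$ acts diagonally on products. An {\it affine bundle} is a torsor under a vector bundle. A {\it stratification} is a finite partition into reduced locally closed pieces, which can be ordered so that all initial unions are closed.

\subsubsection{}\label{sec:thomason}

Let $\bK_\sT(\fX)$ be the connective K-theory spectrum of $\sT$-equivariant coherent sheaves, and $K_\sT(\fX)=\pi_0\bK_\sT(\fX)$. It depends only on the reduced stack. We use the following facts \cite{Tho}.
\begin{enumerate}
\item For $\fZ\subset\fX$ closed, $\bK_\sT(\fZ)\to\bK_\sT(\fX)\to\bK_\sT(\fX\setminus\fZ)$ is a cofiber sequence.
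\item Pullback along an affine bundle is an equivalence.
\item Consequently, if $\bC^\times$ has trivial action and coordinate $u$, then $K_\sT(\fX\times\bC^\times)=K_\sT(\fX)$ and $\pi_1\bK_\sT(\fX\times\bC^\times)=\pi_1\bK_\sT(\fX)\oplus[u]\cdot K_\sT(\fX)$, the last summand being a copy of $K_\sT(\fX)$.
\end{enumerate}

\subsection{Critical K-theory}

\subsubsection{}

Let a reductive group $\sG$ act on a smooth variety $X$, and let $\phi$ be an invariant function with zero locus $X_0$. Then $K^\crit_\sG(X,\phi)$ is the Grothendieck group of the derived category of equivariant coherent factorizations $\cF_0\rightleftarrows\cF_1$ of $\phi$. As in \cite{Liu}, we take no idempotent completion. Every object has a locally free representative, and there are pullbacks, proper pushforwards and external products $\boxtimes$ with the usual compatibilities \cite[\S 3]{BFK}. If $\phi\neq0$, then $\cF\mapsto(\cF\rightleftarrows0)$ identifies $K^\crit_\sG(X,\phi)$ with the quotient of $K_\sG(X_0)$ by the classes of vector bundles \cite[Theorem 3.14]{PV}.

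\subsubsection{}

The following is dimensional reduction \cite{Isik,Toda}. We include a proof because we need the explicit map, which visibly commutes with $\boxtimes$.

\begin{lemma}\label{lem:dimred}
Let $X=Y\times E$ be a product of representations of $\sG$, let $s\colon Y\to E^\vee$ be equivariant with zero locus $Z$, and put $\phi(y,e)=\langle s(y),e\rangle$. Then $\cF\mapsto(\cF\boxtimes\cO_E\rightleftarrows0)$ induces an isomorphism $K_\sG(Z)\cong K^\crit_\sG(X,\phi)$.
\end{lemma}

\begin{proof}
If $\phi=0$, the inverse sends a $2$-periodic complex to the difference of its cohomology sheaves, in $K_\sG(X)\cong K_\sG(Y)$.

Assume $\phi\ne0$. Put $U=Y\setminus Z$ and write $K_i=\pi_i\bK_\sG$. There is a map from the first of the following localization sequences to the second:
\begin{gather*}
K_1(X)\to K_1(U\times E)\to K_0(Z\times E)\to K_0(X)\to K_0(U\times E),\\
K_1(X)\to K_1(X\setminus X_0)\xrightarrow{\partial} K_0(X_0)\to K_0(X)\to K_0(X\setminus X_0).
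\end{gather*}
The map $(y,\phi)\colon X\setminus X_0\to U\times\bC^\times$ is an affine bundle. So \S\ref{sec:thomason} and the five lemma give
\[ K_0(X_0)=K_0(Z\times E)\oplus\partial\big([\phi]\cdot K_0(U)\big). \]
Since $K_0(U)$ is a quotient of $\bk_\sG$ and $\partial[\phi]=\pm[\cO_{X_0}]$, the second summand is $\bk_\sG\cdot[\cO_{X_0}]$. This is exactly the span of the vector bundles. Indeed, by homotopy invariance applied to the scaling $\bC\times X_0\to X_0$ of the coordinate $e$, every vector bundle has the same class in $K_0(X_0)$ as one pulled back from $Y$.
\end{proof}

\subsection{Tate stacks}

\subsubsection{}

K-theory is lax symmetric monoidal \cite{BGT}, so the exact functor $\boxtimes$ on coherent sheaves induces a map of spectra
\begin{equation}\label{eq:spectral}
\bK_\sT(\fX)\otimes_{\bK_\sT(\pt)}\bK_\sT(\fY)\to\bK_\sT(\fX\times\fY).
\end{equation}
It is natural for closed pushforwards and for pullbacks of finite Tor amplitude.

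\begin{definition}[cf.\ \cite{JK,ZZ}]\label{def:tate}
The stack $\fX$ is {\it Tate} if \eqref{eq:spectral} is an equivalence for every $\fY$.
\end{definition}

All these spectra are connective. So for $\fX$ Tate, taking $\pi_0$ gives
\begin{equation}\label{eq:pi0}
K_\sT(\fX)\otimes_{\bk_\sT}K_\sT(\fY)\cong K_\sT(\fX\times\fY).
\end{equation}

\subsubsection{}

\begin{lemma}\label{lem:permanence}
\leavevmode
\begin{enumerate}
\item If $\fZ\subset\fX$ is closed and two of $\fZ$, $\fX$, $\fX\setminus\fZ$ are Tate, so is the third. In particular, a stack with Tate strata is Tate.
\item The total space of an affine bundle is Tate if and only if its base is.
\item The stacks $[\pt/\GL(n)]$, and products of Tate stacks, are Tate.
\item If $\fX\times\bC^\times$ is Tate, with trivial action on $\bC^\times$, then so is $\fX$.
\item The complement of finitely many invariant linear hyperplanes in a representation of $\sT$ is Tate.
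\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \S\ref{sec:thomason}. For $[\pt/\GL(n)]$, both sides of \eqref{eq:spectral} are sums of copies of $\bK_\sT(\fY)$ indexed by the irreducible representations. For a product, apply the definition to one factor at a time. In (iv), pullback followed by restriction to $1\in\bC^\times$ makes \eqref{eq:spectral} for $\fX$ a retract of \eqref{eq:spectral} for $\fX\times\bC^\times$. Part (v) follows from (i) and (ii) by induction on the number of hyperplanes, deleting one of them and restricting to it.
\end{proof}

We use (i)--(iii) below without further comment.

\subsubsection{}

\begin{lemma}\label{lem:linear}
Let $\cF$ be a vector bundle on a Tate stack $\fB$, let $s$ be a section of $\cF^\vee$, and let $f$ be an invariant function on $\fB$. Let $\cF_0$ be the zero locus of $\langle s,-\rangle+f$ in the total space of $\cF$.
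\begin{enumerate}
\item If $\{s=0\}$ is Tate, then $\cF_0$ is Tate if and only if $\{s=f=0\}$ is.
\item If $f=0$ and $\cF_0$ is Tate, then $\{s=0\}$ is Tate.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the stack $\cF_0$ is the union of an open affine bundle over $\{s\neq0\}$ and a closed vector bundle over $\{s=f=0\}$. For (ii), its complement is an affine bundle over $\{s\neq0\}\times\bC^\times$, and Lemma~\ref{lem:permanence}(iv) applies.
\end{proof}

\section{Multiplicative vertex bialgebras}\label{sec:vertex}

\subsection{The product and the coproduct}

\subsubsection{}

Let $Q$ be a finite quiver and $W$ a finite linear combination of oriented cycles of positive length. An {\it action} of $\sT$ on $(Q,W)$ assigns a character $t_e$ to each edge so that every cycle in $W$ has trivial weight. For a dimension vector $\alpha$, put
\[ M(\alpha)=\bigoplus_{e\colon i\to j}t_e\Hom(\bC^{\alpha_i},\bC^{\alpha_j}),\qquad \fM(\alpha)=[M(\alpha)/\GL(\alpha)],\qquad \phi_\alpha=\tr W. \]
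Write $\cV_{\alpha,i}$ for the tautological bundles, $\fM(\alpha)_0$ for the zero locus of $\phi_\alpha$, and $|\alpha|=\sum_i\alpha_i$.

\subsubsection{}

Fix a commutative $\bk_\sT$-algebra $R$, and set
\[ V(\alpha_1,\dots,\alpha_n)=K^\crit_\sT\Big(\prod_k\fM(\alpha_k),\ \sum_k\phi_{\alpha_k}\Big)\otimes_{\bk_\sT}R,\qquad V=\bigoplus_\alpha V(\alpha). \]
The former is a module over $\bk_{\sT\times\prod\GL(\alpha_k)}$. It is graded by the weight of the scalars in each $\GL(\alpha_k)$, and $z^{\deg_k}$ multiplies the part of weight $d$ by $z^d$. Tensor products of these modules are taken over $R$, and $\sigma_{kl}$ exchanges two factors.

The stack of representations of dimension $\alpha+\beta$ with a subrepresentation of dimension $\alpha$ has maps $q$ to $\fM(\alpha)\times\fM(\beta)$ and $p$ to $\fM(\alpha+\beta)$. Put
\[ m=p_*q^*\colon V(\alpha,\beta)\to V(\alpha+\beta). \]
The product $\star=m\circ\boxtimes$ is associative \cite[\S 3]{Pad}, and $(V,\star)$ is the {\it critical KHA}.

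\subsubsection{}

Let $\Phi$ denote any of the direct sum maps. Following \cite{Liu}, define
\begin{gather*}
\cE_{\alpha,\beta}=\sum_i\cV_{\alpha,i}^\vee\boxtimes\cV_{\beta,i}-\sum_{e\colon i\to j}t_e\,\cV_{\alpha,i}^\vee\boxtimes\cV_{\beta,j},\\
\Theta_{\alpha,\beta}(z)=\wedge^\bullet_{-z}\cE_{\alpha,\beta}^\vee,\qquad S_{\alpha,\beta}(z)=\frac{\Theta_{\beta,\alpha}(z)}{\Theta_{\alpha,\beta}(z^{-1})}.
\end{gather*}
These are ratios of polynomials with invertible extreme coefficients. We expand them as Laurent series in $z^{-1}$, which are the same as the Laurent series in $(1-z)^{-1}$ used in \cite{Liu}. Pullback by $\Phi$ in either argument turns $\Theta$ into a product of two copies of $\Theta$, and
\begin{equation}\label{eq:theta}
w^{\deg_1}\Theta(z)=\Theta(zw),\qquad w^{\deg_2}\Theta(z)=\Theta(z/w).
\end{equation}
The following map exists for every $(Q,W)$:
\[ \tY_{\alpha,\beta}(z)=\Theta_{\alpha,\beta}(z)\,z^{\deg_1}\Phi^*\colon V(\alpha+\beta)\to V(\alpha,\beta)\zz. \]

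\subsubsection{}

Let $\vac\colon V\to V(0)=R$ be the projection, let $D(z)=z^{\deg}$, and let $C(z)$ act on $V(\alpha)\otimes V(\beta)$ by $\Theta_{\alpha,\beta}(z)^{-1}$.

\begin{definition}\label{def:bialgebra}
We say that the KHA {\it is a vertex bialgebra over $R$} if there are $R$-linear maps
\[ \Y_{\alpha,\beta}(z)\colon V(\alpha+\beta)\to\big(V(\alpha)\otimes V(\beta)\big)\zz,\qquad \boxtimes\circ\Y_{\alpha,\beta}(z)=\tY_{\alpha,\beta}(z), \]
such that $(\vac,D,\Y,C)$ is a braided multiplicative vertex coalgebra in the sense of \cite[Definition 3.1.5]{Liu}, and
\begin{equation}\label{eq:compat}
\Y(z)\circ\star=(\star\otimes\star)\,\sigma_{23}\,S_{23}(z)\,\big(\Y(z)\otimes\Y(z)\big).
\end{equation}
\end{definition}

Numerical subscripts indicate the factors acted on. Clearly $D(z)D(w)=D(zw)$, and the operators $C_{kl}$ commute. The remaining coalgebra axioms are ensured by the following identities.
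\begin{enumerate}
\item (covacuum) $(\vac\otimes\id)\Y(z)=\id$ and $(\id\otimes\vac)\Y(z)=D(z)$, and $C(z)=\id$ when either factor has dimension vector $0$.
\item (skew symmetry) $C(z)\Y(z)=\sigma_{12}C(z^{-1})\Y(z^{-1})D(z)$, with values in Laurent polynomials.
\item (weak coassociativity) $(\Y(z)\otimes\id)\Y(w)\equiv(\id\otimes\Y(w))\Y(zw)$.
\item (Yang--Baxter relations)
\begin{align*}
(\id\otimes\Y(z))C(zw)&\equiv C_{13}(zw)C_{12}(w)(\id\otimes\Y(z)),\\
(\Y(z)\otimes\id)C(w)&\equiv C_{13}(zw)C_{23}(w)(\Y(z)\otimes\id).
\end{align*}
\end{enumerate}
Here $\equiv$ means that, on each vector, both sides are expansions of one element of $V^{\otimes3}[\![z^{-1},w^{-1},(zw)^{-1}]\!][z,w]$.

\subsection{Product-coproduct compatibility}

\subsubsection{}

\begin{proposition}\label{prop:external}
Let $(Q,W)$ be arbitrary, $c\in V(\alpha,\beta)$, and $\gamma_1+\gamma_2=\alpha+\beta$. Then
\begin{equation}\label{eq:external}
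\tY_{\gamma_1,\gamma_2}(z)\,m(c)=\sum(m\times m)\,\sigma_{23}\,S_{\alpha_2,\beta_1}(z)\,\big(\tY_{\alpha_1,\alpha_2}(z)\times\tY_{\beta_1,\beta_2}(z)\big)c,
\end{equation}
summed over $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$ with $\alpha_k+\beta_k=\gamma_k$.
\end{proposition}

As in \cite{Lat} and \cite[\S 4.2]{Liu}, the proof is by equivariant localization. We localize on a Grassmannian, so that critical K-theory is only ever taken on smooth spaces.

\subsubsection{}

\begin{proof}
We may assume $R=\bk_\sT$. Put $\sG=\sT\times\GL(\gamma_1)\times\GL(\gamma_2)$ and
\[ M'=M(\gamma_1)\times M(\gamma_2)\subset M=M(\alpha+\beta),\qquad \Gr=\prod_i\Gr\big(\alpha_i,\bC^{\gamma_{1,i}}\oplus\bC^{\gamma_{2,i}}\big), \]
where $i$ runs over vertices. Let $\mathcal S_i$ and $\mathcal Q_i$ be the tautological sub and quotient bundles. The bundle $\cN=\bigoplus_{e\colon i\to j}t_e\Hom(\mathcal S_i,\mathcal Q_j)$ on $\Gr\times M$ has a regular section $s$ whose zero locus is the space $\widetilde M_{\alpha,\beta}$ of representations with a subrepresentation. Let $X=\widetilde M_{\alpha,\beta}\cap(\Gr\times M')$ as a scheme. Let $\kappa\in K_\sG(X)$ be the alternating sum of the Koszul homology sheaves of $s|_{\Gr\times M'}$.

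Represent $c$ by a locally free factorization $\cG$, and define a $\bk_\sG$-linear map
\[ \Psi\colon K_\sG(X)\to V(\gamma_1,\gamma_2),\qquad [\cF]\mapsto p_*[\cF\otimes q^*\cG], \]
where $\cF\otimes q^*\cG$ is viewed as a factorization on $\Gr\times M'$. Pushforward along $\Gr\times M\to M$ commutes with restriction to $M'$. The derived restriction of $q^*\cG$ from $\Gr\times M$ to $\Gr\times M'$ has class
\[ \sum_k(-1)^k\big[\mathrm{Tor}_k(\cO_{\widetilde M_{\alpha,\beta}},\cO_{\Gr\times M'})\otimes q^*\cG\big]. \]
These Tor sheaves are the Koszul homology sheaves, so $\Phi^*m(c)=\Psi(\kappa)$.

The scalars $\bC^\times\subset\GL(\gamma_1)$ are central in $\sG$. Their fixed components $\iota_F\colon F\hookrightarrow\Gr$ are indexed by the terms of \eqref{eq:external}. Invert in $\bk_\sG$ the classes $\wedge^\bullet_{-1}U$, for all representations $U$ of $\bC^\times$-weight $\pm1$. The normal bundle $N_F$ is a subquotient of a sum of such representations, so $\wedge^\bullet_{-1}N_F^\vee$ becomes invertible. Then
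\[ 1=\sum_F\iota_{F*}\big(\wedge^\bullet_{-1}N_F^\vee\big)^{-1} \]
in the localized K-theory of $\Gr$, as one checks at the fixed points of a maximal torus.

On $F\times M'$, the section $s$ lies in the part of $\cN$ of weight zero. It is a regular section of that part, with zero locus $X_F=\widetilde M_{\alpha_1,\beta_1}\times\widetilde M_{\alpha_2,\beta_2}$. The part $\cN'$ of non-zero weight satisfies $N_F-\cN'=\cE_{\alpha_1,\beta_2}+\cE_{\alpha_2,\beta_1}$. Multiplying the last display by $\kappa$ and using the projection formula gives
\[ \kappa=\sum_F\iota_{F*}\frac{[\cO_{X_F}]}{\wedge^\bullet_{-1}\big(\cE_{\alpha_1,\beta_2}^\vee+\cE_{\alpha_2,\beta_1}^\vee\big)}. \]
Apply $\Psi$ and then $z^{\deg_1}$, which sends the inverted classes to units of $\bk_\sG\zz$. On $X_F$ we have $q=(\Phi\times\Phi)\sigma_{23}(q\times q)$, and the two summands in the denominator have weights $1$ and $-1$. Hence
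\[ z^{\deg_1}\Phi^*m(c)=\sum(m\times m)\,\sigma_{23}\,\frac{z^{\deg_1+\deg_3}(\Phi\times\Phi)^*c}{\Theta_{\alpha_1,\beta_2}(z)\,\Theta_{\alpha_2,\beta_1}(z^{-1})}. \]
Finally multiply by $\Theta_{\gamma_1,\gamma_2}(z)$. Its pullback to $X_F$ is
\[ \Theta_{\alpha_1,\alpha_2}(z)\,\Theta_{\alpha_1,\beta_2}(z)\,\Theta_{\beta_1,\alpha_2}(z)\,\Theta_{\beta_1,\beta_2}(z), \]
and \eqref{eq:external} follows.
\end{proof}

\subsection{A criterion for existence}

\subsubsection{}

\begin{theorem}\label{thm:criterion}
For any $(Q,W)$, $\sT$ and $R$, the KHA is a vertex bialgebra over $R$ if and only if $\boxtimes\colon V(\alpha)\otimes V(\beta)\to V(\alpha,\beta)$ is bijective for all $\alpha$ and $\beta$.
\end{theorem}

\subsubsection{}\label{sec:recovery}

The key point is that a class on a product can be recovered from Hall products. Let $\ell=\bigotimes_i\det\cV_{\alpha,i}$, acting on the first factor. For $c\in V(\alpha,\beta)$, we claim that
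\begin{equation}\label{eq:recovery}
z^{\deg_1}c=\lim_{N\to\infty}z^{-N|\alpha|}\,\ell^{-N}\,\tY_{\alpha,\beta}(z)\,m(\ell^Nc),
\end{equation}
meaning that each coefficient is eventually constant. Apply \eqref{eq:external} to $\ell^Nc$. The term with $\alpha_1=\alpha$ is $z^{\deg_1}(\ell^Nc)=z^{N|\alpha|}\ell^Nz^{\deg_1}c$. In every other term $|\alpha_1|<|\alpha|$, and
\begin{equation}\label{eq:semilinear}
\tY_{\alpha_1,\alpha_2}(z)\circ\ell^N=z^{N|\alpha_1|}(\Phi^*\ell)^N\circ\tY_{\alpha_1,\alpha_2}(z).
\end{equation}
So the degree in $z$ of such a term is at most $N(|\alpha|-1)$ plus a constant independent of $N$. This proves \eqref{eq:recovery}.

Now suppose that $\tY$ has a lift $\Y$ satisfying \eqref{eq:compat}, and that $\boxtimes$ is injective on $V(\alpha_1)\otimes V(\alpha_2)$ whenever $\alpha_1+\alpha_2=\alpha$. Then \eqref{eq:semilinear} holds for $\Y$. The same argument proves \eqref{eq:recovery} in $V(\alpha)\otimes V(\beta)$, with $\Y$ and $\star$ in place of $\tY$ and $m$. It follows that, for any $R$-module $U$ and any $c\in V(\alpha)\otimes V(\beta)\otimes U$,
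\begin{equation}\label{eq:detect}
(\star\otimes\id)(\ell^Nc)=0\text{ for all }N\quad\Longrightarrow\quad c=0.
\end{equation}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose the KHA is a vertex bialgebra. The image of $\boxtimes$ is stable under $\ell^{\pm1}$ and contains all coefficients of $\tY$. By \eqref{eq:recovery}, it contains every weight component of every $c$, so $\boxtimes$ is surjective.

We prove injectivity by induction on $|\alpha|+|\beta|$. It is trivial if $\beta=0$. Otherwise the inductive hypothesis makes \eqref{eq:detect} available. If $c$ is killed by $\boxtimes$, then so is $\ell^Nc$. Hence $\star(\ell^Nc)=0$ for all $N$, and $c=0$.

Conversely, suppose $\boxtimes$ is bijective. Then $\tY$ has a unique lift $\Y$, and Proposition~\ref{prop:external} gives \eqref{eq:compat}. The map $V(\alpha)\otimes V(\beta)\otimes V(\gamma)\to V(\alpha,\beta,\gamma)$ is also injective. Indeed, if $c$ is in its kernel, then $(\star\otimes\id)(\ell^Nc)$ maps to zero in $V(\alpha+\beta,\gamma)$, so it vanishes, and \eqref{eq:detect} applies.

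We may therefore check the axioms after applying $\boxtimes$, where the computation is that of \cite[\S 3.2]{Liu}. The covacuum identities hold because $\Theta_{\alpha,0}=\Theta_{0,\alpha}=1$. Both sides of skew symmetry equal $z^{\deg_1}\Phi^*$. By \eqref{eq:theta} and the multiplicativity of $\Theta$, both sides of weak coassociativity and of the two Yang--Baxter relations are, respectively,
\begin{gather*}
\Theta_{12}(z)\,\Theta_{13}(zw)\,\Theta_{23}(w)\,(zw)^{\deg_1}w^{\deg_2}\,\Phi^*,\\
\Theta_{12}(w)^{-1}\,\Theta_{13}(zw)^{-1}\,\Theta_{23}(z)\,z^{\deg_2}(\id\times\Phi)^*,\\
\Theta_{13}(zw)^{-1}\,\Theta_{23}(w)^{-1}\,\Theta_{12}(z)\,z^{\deg_1}(\Phi\times\id)^*.
\end{gather*}
Each of these takes values in series of the required form.
\end{proof}

\subsubsection{}

Call $(Q,W)$ {\it Tate} if $\fM(\alpha)_0$ is Tate for every $\alpha$ and every torus action. Given a cut, let $\fZ(\alpha)=[Z(\alpha)/\GL(\alpha)]$ be the stack of representations of the remaining edges which satisfy $\partial W/\partial e=0$ for all $e$ in the cut. Lemma~\ref{lem:dimred} gives
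\begin{equation}\label{eq:cut}
V(\alpha_1,\dots,\alpha_n)\cong K_\sT\Big(\prod_k\fZ(\alpha_k)\Big)\otimes_{\bk_\sT}R,
\end{equation}
compatibly with $\boxtimes$.

\begin{corollary}\label{cor:tate}
If $(Q,W)$ is Tate and has a cut, then its KHA is a vertex bialgebra for every $\sT$ and $R$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:linear}(ii), each $\fZ(\alpha)$ is Tate. Now use \eqref{eq:pi0}, \eqref{eq:cut} and Theorem~\ref{thm:criterion}.
\end{proof}

\section{Tate quivers with potential}\label{sec:tate}

\subsection{Bilinear extensions}

\subsubsection{}

\begin{definition}\label{def:bilinear}
A {\it graded quiver} $\Lambda$ has an integer degree attached to each edge. The degree of a walk is the sum of the degrees of its edges, with a minus sign for edges traversed backwards. We call $\Lambda$ {\it admissible} if each connected component is either of type ADE, or is a cycle (type $\widetilde A_n$ with $n\ge0$, in any orientation) of non-zero degree.

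A {\it bilinear extension} of a graded quiver $\Lambda$ is a graded quiver $Q$, obtained by adding two disjoint sets of edges $A$ and $B$, with a potential $W$ which is homogeneous of degree $1$. Each cycle in $W$ must either pass exactly once through $A$ and exactly once through $B$, or lie in $\Lambda$.
\end{definition}

If no cycle in $W$ lies in $\Lambda$, then $A$ and $B$ are cuts. In that case any homogeneous $W$ can be given degree $1$ by shifting the degrees on $B$.

\subsubsection{}

\begin{theorem}\label{thm:admissible}
Every bilinear extension of an admissible graded quiver is Tate. If it has a cut, its KHA is a vertex bialgebra for every $\sT$ and $R$.
\end{theorem}

The second statement follows from the first by Corollary~\ref{cor:tate}. The first is proved in the next two subsections.

\subsubsection{}

\begin{example}\label{ex:main}
Take any quiver, with edges $x_e\colon i\to j$. Add reversed edges $x_e^*$ and a loop $\omega_i$ at each vertex. Let $A=\{x_e\}$ and $B=\{x_e^*\}$, and let $\Lambda$ consist of the loops $\omega_i$. The theorem applies to both of the following potentials.
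\begin{enumerate}
\item For $\lambda_i\in\bC$, take
\[ W=\sum_{e\colon i\to j}(\omega_jx_ex_e^*-\omega_ix_e^*x_e)-\sum_i\lambda_i\omega_i, \]
with $\deg\omega_i=1$ and all other degrees zero. The $\omega_i$ form a cut, and $Z(\alpha)$ is the fiber of the moment map over $\lambda$. For $\lambda=0$, the KHA is the preprojective KHA with the twisted product of \cite[Proposition 4.1.7]{Liu}.
\item Choose positive integers $d_i$, and for each $e\colon i\to j$ a positive common multiple $n_e$ of $d_i$ and $d_j$. Take
\[ W=\sum_{e\colon i\to j}\big(\omega_j^{n_e/d_j}x_ex_e^*-\omega_i^{n_e/d_i}x_e^*x_e\big), \]
with $\deg\omega_i=d_i$, $\deg x_e=0$ and $\deg x_e^*=1-n_e$. This includes the potential attached in \cite{GLS} to a symmetrizable Cartan matrix with symmetrizer $(d_i)$.
\end{enumerate}
\end{example}

\subsection{Configurations of clusters}

\subsubsection{}\label{sec:triples}

Let $\sH=\bC^\times$; it will act through the grading. Consider triples $(P,\cR,f)$ where:
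\begin{itemize}
\item $P$ is a finite disjoint union of copies of $\bC^\times$, and $\sT\times\sH$ acts on each through a character which is non-trivial on $\sH$;
\item $\cR\subset P\times P$ is a reflexive, symmetric, $\sT$-invariant relation which is a finite union of $\sH$-orbits;
\item $f$ is a $\sT$-invariant regular function on $P$ of $\sH$-weight $1$.
\end{itemize}
Extend $f$ additively to the spaces $\Sym^nP$ of effective divisors. A {\it cluster} is a non-zero effective divisor whose support is connected under $\cR$. Every effective divisor is uniquely a sum of mutually unrelated clusters, and its {\it type} is the multiset of $\sH$-orbits of these clusters. Let $\Conf_\lambda\subset\Sym^nP$ be the set of divisors of type $\lambda$.

\subsubsection{}

\begin{lemma}\label{lem:conf}
The sets $\Conf_\lambda$ form a $\sT$-invariant stratification of $\Sym^nP$. If $X$ is a locally closed union of strata, then $X$ and $X\cap\{f=0\}$ are Tate.
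\end{lemma}

\begin{proof}
Each point of $P$ is related to finitely many others. So the clusters of a given degree form finitely many $\sH$-orbits. These orbits are closed because all stabilizers in $\sH$ are finite, and they are $\sT$-invariant because $\sT$ is connected. Each is a copy of $\bC^\times$ on which $\sT\times\sH$ acts through a character.

Let $\lambda$ consist of the orbits $O_1,\dots,O_r$ with multiplicities $l_1,\dots,l_r$, and put $l=\sum_j l_j$. On $P'=\bigsqcup_j O_j$, declare two clusters related if their supports contain a related pair. This gives a new triple $(P',\cR',f)$. Let
\[ Y=\prod_j\Sym^{l_j}O_j\subset\Sym^lP', \]
and let $Y^\circ\subset Y$ be the open set of sums of $l$ pairwise unrelated points.

Addition of divisors is a finite map $Y\to\Sym^nP$. It sends $Y^\circ$ bijectively to $\Conf_\lambda$, and $Y\setminus Y^\circ$ to divisors with fewer than $l$ clusters. On $Y^\circ$ the clusters have disjoint supports, so the map is \'etale locally a product of inclusions of orbits, and is unramified. Hence it identifies $Y^\circ$ with the locally closed subvariety $\Conf_\lambda$. Ordering the types by their number of clusters shows that we have a stratification.

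It now suffices to treat $X=\Conf_\lambda\cong Y^\circ$. We use induction on $l$, for all triples simultaneously. The complement $Y\setminus Y^\circ$ is a union of strata for $(P',\cR',f)$ with fewer than $l$ clusters. So we only need $Y$ and $Y\cap\{f=0\}$ to be Tate.

Since $f$ has weight $1$, we may choose the coordinate on $O_j\cong\bC^\times$ so that $f$ is a scalar multiple of it, possibly zero. Elementary symmetric functions identify $Y$ with $\prod_j(\bC^{l_j-1}\times\bC^\times)$. In these coordinates $\sT$ acts linearly and $f$ is linear. Both claims follow from Lemma~\ref{lem:permanence}(v).
\end{proof}

\subsection{Stratification by indecomposables}

\subsubsection{}

We now prove Theorem~\ref{thm:admissible}. Fix $\alpha$ and a torus action, and let $M_\Lambda$ be the space of representations of $\Lambda$ of dimension $\alpha$.

We use the classification of indecomposables for Dynkin quivers and cycles \cite{DF}. For a cycle, choose one edge. The {\it band} of size $n$ and parameter $t\in\bC^\times$ has $\bC^n$ at each vertex, $t$ times a unipotent Jordan block on the chosen edge, and the identity on the other edges. The remaining indecomposables of a cycle are the strings, i.e.\ the push-downs of interval representations of its universal cover. We call strings and indecomposables of Dynkin components {\it discrete}.

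The indecomposables $\cU_p$ of dimension at most $\alpha$ are thus indexed by $p\in P\sqcup P_0$, where $P$ is a finite union of copies of $\bC^\times$ and $P_0$ is finite. The family $\cU$ is $(\sT\times\sH)$-equivariant. Indeed, on a tree, a scaling of the edges is undone by scaling the vertex spaces by characters. For a band, do this away from the chosen edge; what remains is a scaling of $t$ by a character. The $\sH$-weight of this character is the degree of the cycle, which is non-zero.

\subsubsection{}\label{sec:rank}

For $x\in M_\Lambda$, write
\[ \phi_\alpha(x,y,y')=b_x(y,y')+f(x), \]
where $y$ and $y'$ are the maps on $A$ and $B$, and $b_x$ is bilinear. The function $f$ is additive under direct sums and has $\sH$-weight $1$, so it vanishes on discrete representations.

Suppose $x=\bigoplus_k\cU_{p_k}$. Then $b_x$ pairs the $(k,l)$ block of $y$ only with the $(l,k)$ block of $y'$. So its rank is $\sum_{k,l}r(p_k,p_l)$, for a lower semicontinuous $(\sT\times\sH)$-invariant function $r$ on $(P\sqcup P_0)^2$.

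Let $(p,p')\in P\times P$ belong to $\cR$ if $p$ and $p'$ have the same cycle and parameter, or if $r(p,p')$ or $r(p',p)$ is smaller than its generic value on that component. Then $(P,\cR,f)$ is a triple as in \S\ref{sec:triples}. Let $\nu(x)$ record the multiplicities of the discrete summands of $x$, and let $\dv(x)$ be the divisor on $P$ of its band summands. Put
\[ M_{\nu,\lambda}=\{x\in M_\Lambda:\nu(x)=\nu,\ \dv(x)\in\Conf_\lambda\}. \]

The rank of $b_x$ is constant on $M_{\nu,\lambda}$. Indeed, pairs of bands in different clusters contribute the generic value of $r$, and all other contributions are constant by $\sH$-invariance. The same reasoning applies to dimensions of Hom spaces, since non-zero maps between bands exist only when the cycles and parameters agree.

\subsubsection{}

For $\cU_p$ indecomposable, we will use the trace pairing
\begin{equation}\label{eq:trace}
\Hom(\cU_p,x)\times\Hom(x,\cU_p)\to\bC.
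\end{equation}
Its rank is the multiplicity of $\cU_p$ in $x$. Its left kernel is the radical, i.e.\ the set of maps which are not split injective.

\begin{lemma}\label{lem:strata}
The sets $M_{\nu,\lambda}$ form a stratification of $M_\Lambda$, and $\dv\colon M_{\nu,\lambda}\to\Conf_\lambda$ is a morphism.
\end{lemma}

\begin{proof}
We repeatedly cut $M_\Lambda$ into reduced level sets of semicontinuous functions, each of which is constant on every $M_{\nu,\lambda}$.

First, for each $p\in P_0$, use the dimensions of the two spaces in \eqref{eq:trace}, and then the rank of the pairing. On a level set $\nu$ is constant. Lifting local dual bases for the non-degenerate quotients of the pairings splits the discrete summands off the family, Zariski locally. In the complementary summand all edges of each cycle $c$ are invertible. It is therefore described by monodromy matrices $g_c$ with regular entries.

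Second, use the number of distinct eigenvalues of $g_c$. On a level set, the square-free part $\mu_c$ of its characteristic polynomial has regular coefficients, and its roots are \'etale locally regular functions. Then use the ranks of the powers of $\mu_c(g_c)$. On a level set, the Jordan type at each root is locally constant. So, \'etale locally, $\dv(x)=\sum_am_ap_a(x)$ with constant $m_a$ and regular, pointwise distinct $p_a$.

Third, use the number of pairs with $(p_a,p_b)\in\cR$. On a level set, the partition into clusters is locally constant. Each cluster then moves in a finite disjoint union of closed orbits, so the type is locally constant. Thus each $M_{\nu,\lambda}$ is open and closed in one of the final level sets, on which $\dv$ is regular.
\end{proof}

\subsubsection{}

\begin{lemma}\label{lem:gerbe}
The stack $\fS=[M_{\nu,\lambda}/\GL(\alpha)]$ is Tate, and so is $\fS\cap\{f=0\}$.
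\end{lemma}

\begin{proof}
Let $m_1,\dots,m_k$ be the multiplicities of the points in a divisor of type $\lambda$, and put
\[ X=\Big\{(p_1,\dots,p_k)\in P^k\text{ pairwise distinct}:\sum_am_ap_a\in\Conf_\lambda\Big\}. \]
This is a torsor over $\Conf_\lambda$ under the group $\Gamma$ of permutations preserving the $m_a$. List the discrete summands as further indices $a>k$, with constant $p_a$ and multiplicities $m_a$, and put $L=\prod_a\GL(m_a)$.

On the reduced scheme $M_{\nu,\lambda}\times_{\Conf_\lambda}X$, the spaces $\Hom(\cU_{p_a},x)$ and $\Hom(x,\cU_{p_a})$ have locally constant dimension, and \eqref{eq:trace} has constant rank. So the quotient of $\Hom(\cU_{p_a},x)$ by its radical is a vector bundle $E_a$ of rank $m_a$. The splittings of all these quotient maps form a $\Gamma$-equivariant affine bundle, which descends to an affine bundle $\fS'\to\fS$.

Splittings determine an evaluation map $\bigoplus_a\cU_{p_a}\otimes E_a\to x$. It is an isomorphism, because it is one modulo the radical. Conversely, a point of $X$ and vector spaces $E_a$ of dimensions $m_a$ determine the representation $\bigoplus_a\cU_{p_a}\otimes E_a$, with tautological splittings. These two constructions are mutually inverse $\sT$-equivariant morphisms of reduced stacks, so
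\[ \fS'\cong[X/(L\rtimes\Gamma)], \]
where $L$ acts trivially on $X$.

An irreducible representation $\rho=\boxtimes_a\rho_a$ of $L$, with stabilizer $\Gamma_\rho\subset\Gamma$, extends to $L\rtimes\Gamma_\rho$ by permuting tensor factors. Decomposing sheaves into $L$-isotypic parts therefore gives
\[ \bK_\sT(\fS'\times\fY)\simeq\bigoplus_{\rho\bmod\Gamma}\bK_\sT\big((X/\Gamma_\rho)\times\fY\big), \]
compatibly with \eqref{eq:spectral}. The same holds over $\{f=0\}$. It remains to treat $X/\Gamma_\rho$.

Let $P^\sharp$ be the product of $P$ with the finite set of labels $(m_a,\rho_a)$, $a\le k$. Give it the relation pulled back from $P$, and the function $(p,m_a,\rho_a)\mapsto m_af(p)$. The map $(p_a)\mapsto\sum_a(p_a,m_a,\rho_a)$ identifies $X/\Gamma_\rho$ with a locally closed subvariety of $\Sym^kP^\sharp$, and matches the two functions. This subvariety is a union of strata, since translating clusters by $\sH$ while keeping them unrelated preserves the condition $\sum_a m_ap_a\in\Conf_\lambda$. Lemma~\ref{lem:conf} finishes the proof.
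\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
By Lemma~\ref{lem:strata}, it suffices to show that the part of $\fM(\alpha)_0$ over each $\fS$ is Tate. Let $\fB\to\fS$ be the vector bundle with coordinate $y$, let $\cF\to\fB$ be the one with coordinate $y'$, and put $s=b_x(y,-)$. By \S\ref{sec:rank}, the locus $\{s=0\}$ is a vector bundle over $\fS$. Hence $\fB$, $\{s=0\}$ and $\{s=f=0\}$ are Tate by Lemma~\ref{lem:gerbe}. Apply Lemma~\ref{lem:linear}(i).
\end{proof}

\subsection{Mutations and dimer models}

\subsubsection{}

Let $k$ be a vertex of $Q$ without loops. The {\it premutation} $(Q',W')$ at $k$ is defined as follows \cite{DWZ}. For each pair $a\colon i\to k$ and $b\colon k\to j$, add an edge $[ba]\colon i\to j$. Replace all edges $a$ and $b$ at $k$ by reversed edges $a^*$ and $b^*$. Put
\[ W'=[W]+\sum_{a,b}[ba]\,a^*b^*, \]
where $[W]$ is obtained from $W$ by replacing each $ba$ by $[ba]$. We allow $2$-cycles through $k$.

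\begin{proposition}\label{prop:mutation}
$(Q,W)$ is Tate if and only if $(Q',W')$ is.
\end{proposition}

\begin{proof}
Torus actions on the two correspond bijectively, by $t_{[ba]}=t_at_b$, $t_{a^*}=t_a^{-1}$ and $t_{b^*}=t_b^{-1}$. Fix one, and fix the dimensions at the vertices other than $k$. Put $\cV_{\rm in}=\bigoplus_at_a^{-1}\cV_i$ and $\cV_{\rm out}=\bigoplus_bt_b\cV_j$. Collect the edges of each kind into single maps
\[ \cV_{\rm in}\xrightarrow{\mathbf a}\cV_k\xrightarrow{\mathbf b}\cV_{\rm out},\qquad \cV_{\rm in}\xrightarrow{\mathbf c}\cV_{\rm out}\xrightarrow{\mathbf b^*}\cV'_k\xrightarrow{\mathbf a^*}\cV_{\rm in}. \]
Suppressing the other edges, write $\tr[W]=w(\mathbf c)$. Then
\[ \tr W=w(\mathbf b\mathbf a),\qquad \tr W'=w(\mathbf c)+\tr(\mathbf a^*\mathbf b^*\mathbf c). \]
Let $\fB_r$ be the stack of the suppressed data together with $\mathbf c$ and an $r$-dimensional subspace $U\subset\cV_{\rm out}$. Let $\fG_r\subset\fB_r$ be the locus where $\mathbf c$ lands in $U$. We show that each of the two Tate conditions, for all dimensions at $k$, is equivalent to
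\begin{equation}\label{eq:middle}
\fG_r\cap\{w=0\}\text{ is Tate for all }r.
\end{equation}

For $Q$, let $n=\dim\cV_k$ and stratify by the rank $r$ of $\mathbf b$. Over a stratum, the complements to $\ker\mathbf b$ form an affine bundle. Its total space is a vector bundle over $\fG_r\times[\pt/\GL(n-r)]$, whose fiber is the component of $\mathbf a$ in $\ker\mathbf b$. The potential is pulled back from $\fG_r$, and the stratum $r=n$ is $\fG_n$ itself. Induction on $n$ gives the equivalence with \eqref{eq:middle}.

The same argument with the zero potential shows that $\fG_r$ is always Tate. So is $\fB_r$, as both are vector bundles over the same stack.

For $Q'$, stratify by the rank of $\mathbf b^*$ and choose complements to its image. The potential depends only on the restriction of $\mathbf a^*$ to this image. So the same induction reduces the Tate condition to the open strata where $\mathbf b^*$ is surjective. With $U=\ker\mathbf b^*$, such a stratum is a vector bundle over $\fB_r$ with coordinate $\mathbf a^*$. The potential on it is $\langle s,\mathbf a^*\rangle+w$, where $s=\mathbf c\bmod U$ has zero locus $\fG_r$. Lemma~\ref{lem:linear}(i) gives the equivalence with \eqref{eq:middle}.
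\end{proof}

\subsubsection{}\label{sec:dimer-facts}

A {\it dimer model} is a bipartite graph on the real $2$-torus whose faces are discs. Its dual graph is a quiver $Q$, oriented so that each vertex $v$ of the dimer model is surrounded by an oriented cycle $c_v$, clockwise or not according to the color of $v$. A {\it dimer potential} is a sum $\sum_v\kappa_vc_v$ with all $\kappa_v\in\bC^\times$. The standard one has $\kappa_v=\pm1$ according to color.

A {\it zigzag path} turns maximally right at black vertices and maximally left at white ones. The model is {\it consistent}, or {\it minimal} in the terminology of \cite{GK}, if on the universal cover no zigzag path is closed or uses an edge twice, and no two zigzag paths pass through two common edges in the same order. We use the following results of Goncharov and Kenyon \cite{GK}; see also \cite[\S 1]{GG}.
\begin{itemize}
\item A consistent dimer model has a perfect matching, and hence a cut. The homology classes of its zigzag paths are the primitive boundary segments of a two-dimensional convex lattice polygon, its {\it Newton polygon}.
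\item Two consistent dimer models with the same Newton polygon are related by spider moves and by contractions and expansions of $2$-valent vertices \cite[Theorem 2.5]{GK}.
\end{itemize}
A contraction removes a $2$-valent vertex and merges its two neighbors, which are distinct and of valence at least two. Up to contractions and expansions, a spider move takes a face bounded by four distinct edges, erases these edges, draws a smaller square with opposite colors inside the face, and joins each new corner to the corresponding old one.

\subsubsection{}

The graphs in the next lemma are those of \cite{FM}, called affine plabic fences in \cite{GG}. We give a direct construction.

\begin{lemma}\label{lem:fence}
Every two-dimensional convex lattice polygon is the Newton polygon of a consistent dimer model all of whose dimer potentials are bilinear extensions of an admissible graded quiver.
\end{lemma}

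\begin{proof}
Choose lattice coordinates in which no side is vertical. For each primitive boundary segment $(p,q)$, draw the lines $py-qx\in c+\bZ$ in $\bR^2$, with a generic constant $c$ for each segment. This gives two $\bZ^2$-periodic arrangements, {\it rightward} ($p>0$) and {\it leftward} ($p<0$). Let $(N,N')$ be the sum of the rightward segments. The leftward ones sum to $-(N,N')$.

In each arrangement, number the lines over a generic $x$ by consecutive integers in order of height. Do this so that, as $x$ passes a crossing, only the two lines involved exchange their numbers. In both arrangements, translation by $(0,1)$ adds $N$ to the numbers, and translation by $(1,0)$ subtracts $N'$.

Now draw horizontal {\it wires} $\bR\times\{n\}$, $n\in\bZ$. For each crossing, at position $x$, of lines numbered $n$ and $n+1$ in one arrangement, join $(x,n)$ to $(x,n+1)$ by a {\it bridge}. Color its top black and its bottom white for the rightward arrangement, and conversely for the leftward one. Insert a $2$-valent vertex between any two consecutive vertices of the same color on a wire. The resulting bipartite graph is periodic under $(1,-N')$ and $(0,N)$, so it descends to a torus.

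At least one arrangement has two different slopes. In it, for each $n$, some line numbered at most $n$ is steeper than some line numbered above $n$, and these two must cross. So there are bridges between wires $n$ and $n+1$. By periodicity, all faces are discs.

By the turning rule, a zigzag path moving right continues to move right, and it changes wires exactly at the bridges with black top. So it follows the numbers of one rightward line. In the same way, a path moving left follows one leftward line. Two paths moving in the same direction share at most one edge, because two lines cross at most once. Two paths moving in opposite directions meet their common edges in opposite orders. Hence the model is consistent and has the given Newton polygon.

Let $A$ and $B$ be dual to the edges on wires whose left end is black and white respectively, and let $\Lambda$ be dual to the bridges. Every $c_v$ passes once through $A$ and once through $B$. The wires cut the torus into parallel annuli, and $\Lambda$ has one component in each, which is a cycle running once around it. Grade $Q$ by an integral cocycle on the torus which is non-zero on this class, plus the indicator function of $A$. Then every $c_v$ has degree $1$ and $\Lambda$ is admissible.
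\end{proof}

\subsubsection{}

\begin{theorem}\label{thm:dimer}
Every dimer potential of a consistent dimer model is Tate. Its KHA is a vertex bialgebra for every $\sT$ and $R$.
\end{theorem}

\begin{proof}
Consider the property of a dimer model that all its dimer potentials are Tate. By Lemma~\ref{lem:fence} and Theorem~\ref{thm:admissible}, it holds for one consistent model with each Newton polygon. By \S\ref{sec:dimer-facts} and Corollary~\ref{cor:tate}, it suffices to show that it is invariant under the moves.

The spider move, in the form described above, is dual to premutation. The four joining edges give the $[ba]$, and the four new vertices give the cycles $[ba]a^*b^*$. Up to rescaling the $[ba]$, the dimer potentials of the new model are exactly the premutations of those of the old one. So Proposition~\ref{prop:mutation} applies.

At a $2$-valent vertex, after rescaling an edge, the potential has the form
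\[ W=ab-av-ub+W_1=(a-u)(b-v)+W_2,\qquad W_2=W_1-uv. \]
Here $u$ and $v$ are non-zero multiples of paths, and $u$, $v$, $W_1$ do not involve the edges $a$ and $b$. The potential $W_2$ is a dimer potential of the contracted model, and all of them arise in this way. Torus actions correspond bijectively, with $a$ and $b$ having the weights of $u$ and $v$. After the equivariant change of variables $(a,b)\mapsto(a+u,b+v)$, we have $\tr W=\tr(ab)+\tr W_2$. Lemma~\ref{lem:linear}(i), with fiber coordinate $b$ and $s=a$, shows that $W$ is Tate if and only if $W_2$ is.
\end{proof}

\section{Necessity of admissibility}\label{sec:sharp}

\subsection{An obstruction}

\subsubsection{}

\begin{theorem}\label{thm:sharp}
Every non-admissible graded quiver $\Lambda$ has a bilinear extension, with cut $B$, whose KHA is not a vertex bialgebra over $\bk_\sT$ or over $\bk_\sT\otimes\bQ$, for any torus action.
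\end{theorem}

For trivial $\sT$, the second ring is the fraction field of $\bk_\sT$, so the localized statement fails as well.

\subsubsection{}

\begin{lemma}[cf.\ {\cite[Example 1.3]{ZZ}}]\label{lem:elliptic}
Let $(Q,W)$ have a cut. Suppose an irreducible component of some $Z(\beta)$ has a non-constant rational map $g$ to an elliptic curve $E$. Then $\boxtimes\colon V(\beta)\otimes V(\beta)\to V(\beta,\beta)$ is not surjective for $R=\bk_\sT\otimes\bQ$, and hence not for $R=\bk_\sT$.
\end{lemma}

\begin{proof}
Let $U$ be the open set of smooth points of $Z(\beta)_{\rm red}$ lying on this component. By Weil's extension theorem, $g$ is regular on $U$. It is invariant under $\sT\times\GL(\beta)$, since this group is a rational variety and so has no non-constant map to $E$. Thus $\cL=(g\times g)^*\cO(\mathrm{diagonal})$ is an equivariant line bundle on $U\times U$.

Suppose $\boxtimes$ is surjective. Restriction to an open set is surjective on K-groups, so by \eqref{eq:cut} some positive multiple $n[\cL]$ is a sum of external products. Forget equivariance and take determinants. Then $\cL^n$ is an external product of line bundles, so its restriction $g^*\cO(n\cdot g(u))$ to $U\times\{u\}$ is independent of $u$. Hence $g^*\colon\Pic^0(E)\to\Pic(U)$ has uncountable kernel.

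Choose a smooth curve $U'\subset U$ on which $g$ is non-constant, with smooth completion $\overline{U'}$. The kernel of $\Pic^0(E)\to\Pic(\overline{U'})$ is finite, and that of $\Pic(\overline{U'})\to\Pic(U')$ is finitely generated. This is a contradiction.
\end{proof}

\subsection{Construction of the potentials}

\subsubsection{}

The plan is to find a matrix of degree zero, depending rationally on a representation of $\Lambda$, whose eigenvalues vary. We then impose a relation which forces a pair of eigenvalues to lie on a plane cubic.

\begin{lemma}\label{lem:family}
Suppose $\Lambda$ is not admissible. There are a map of finite quivers $\pi\colon\Delta\to\Lambda$ and representations $x_0,x_1$ of $\Lambda$ of the same dimension $\alpha$ such that:
\begin{enumerate}
\item there are integers $h(v)$ with $\deg\pi(e)=h(v')-h(v)$ for every edge $e\colon v\to v'$ of $\Delta$;
\item the Euler form of $\Delta$ vanishes on $(\pi^*\alpha,\pi^*\alpha)$;
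\item $\pi^*x_0$ and $\pi^*x_1$ are non-zero, and there are no non-zero maps between them in either direction.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-admissible component. There are three cases.

If it is a tree, it contains a subquiver $\Delta$ of type $\widetilde D$ or $\widetilde E$. Take two non-isomorphic simple regular representations of $\Delta$ whose dimension is the minimal imaginary root, and extend them by zero.

If its first Betti number is at least two, or if it contains a cycle of degree zero, then it has a homologically non-trivial closed walk of degree zero. Let $\Delta$ be the polygon parametrizing this walk. Take $\alpha=(1,\dots,1)$, and two representations with all edges invertible and different monodromies along the walk.

Otherwise it contains a cycle and an edge $e$ joining a vertex $i$ of the cycle to a vertex $j$ outside it. Let $\alpha$ be $2$ on the cycle, $1$ at $j$, and $0$ elsewhere. Let $\Delta$ be the path going three times around the cycle from $i$, with a copy of $e$ attached at each of its four visits to $i$. This is a tree, so (i) holds. If the path has $n$ vertices, the Euler form is $(4n+4)-(4(n-1)+8)=0$.

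Consider representations with invertible maps on the cycle and monodromy $\mathrm{diag}(1,t)$, in which the image or kernel of $e$, according to its direction, is spanned by $(1,1)$. For generic $t$, the pullback to $\Delta$ amounts to four distinct lines in a plane with cross-ratio $(1+t)^2/(1+t+t^2)$. A non-zero linear map which sends four distinct lines into four distinct lines, in order, is invertible. So two values of $t$ with different cross-ratios give (iii).
\end{proof}

\subsubsection{}

Regard $\pi^*x_0$ and $\pi^*x_1$ as having the same vertex spaces $N_v$. For a representation $x$ of $\Lambda$ with vertex spaces $\cV_i$, put
\[ F=\bigoplus_v\Hom(N_v,\cV_{\pi(v)}),\qquad F'=\bigoplus_{e\colon v\to v'}\Hom(N_v,\cV_{\pi(v')}). \]
For $k=0,1$, define
\[ d_k(x)\colon F\to F',\qquad (\xi_v)\mapsto\big(x_{\pi(e)}\,\xi_v-\xi_{v'}\,(x_k)_{\pi(e)}\big)_e. \]
Its kernel is $\Hom(\pi^*x_k,\pi^*x)$. If $\dim x$ is a multiple of $\alpha$, then $\dim F=\dim F'$ by Lemma~\ref{lem:family}(ii). Where $d_1$ is invertible, put $\tau(x)=d_1^{-1}d_0$. By (iii), $d_k(x_l)$ is invertible exactly when $k\ne l$. So $\det\tau$ is a non-constant rational function on representations of dimension $\alpha$.

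Both $F$ and $F'$ are direct sums of vertex spaces. Give the summands indexed by $v$ the height $h(v)$, and those indexed by $e\colon v\to v'$ the height $h(v')$. By (i), each block of $d_k$ is a homogeneous element of the path algebra, whose degree is the height of its target minus the height of its source.

\subsubsection{}\label{sec:cubic}

Choose a small holomorphic disc of representations $x(s)$ of dimension $\alpha$ on which $\det\tau$ is defined and non-constant. After passing to a smaller disc, the distinct eigenvalues of $\tau$ are holomorphic functions, and one of them, $t(s)$, is injective with image disjoint from the images of the others.

Fix $s_1\neq s_2$. Choose a smooth projective cubic $E$, with affine equation
\[ \psi(u,v)=\sum_{a+b\le3}\psi_{ab}u^av^b=0, \]
which passes through $(t(s_1),t(s_2))$ and through no other pair of eigenvalues of $\tau(x(s_1)\oplus x(s_2))$. For $x$ of dimension $2\alpha$ with $d_1$ invertible, let $\Xi(x)$ be the set of pairs of eigenvalues of $\tau(x)$ which lie on $E$.

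Moving $s_1$ and $s_2$ slightly keeps all the other pairs off $E$. So for every $\epsilon\in E$ near $(t(s_1),t(s_2))$, there is an $x$ with $\Xi(x)=\{\epsilon\}$.

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Introduce maps $y_{ab}\colon F'\to F$ for $0\le a,b\le3$. Let $A$ have one edge for each block of each $y_{ab}$, with degree the difference of heights. Impose the relations
\begin{equation}\label{eq:relations}
d_1\,y_{a+1,b}=d_0\,y_{ab},\qquad y_{a,b+1}\,d_1=y_{ab}\,d_0,\qquad \sum_{a,b}\psi_{ab}\,y_{ab}=0,
\end{equation}
whenever the indices are in range. Each block $r$ of these relations is homogeneous, and is linear in $A$. Let $B$ have one edge $y'_r$ for each non-zero block, in the opposite direction and of degree $1-\deg r$. Then $W=\sum_ry'_r\,r$ defines a bilinear extension of $\Lambda$ with cut $B$, and $Z(2\alpha)$ is the space of solutions of \eqref{eq:relations}.

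Let $\Omega\subset Z(2\alpha)$ be the open set where $d_1$ is invertible and $y_{00}\ne0$. Consider the commuting operators
\[ \tau_1(y)=d_1^{-1}d_0\,y,\qquad \tau_2(y)=y\,d_0d_1^{-1} \]
on $\Hom(F',F)$. Their joint eigenvalues are all the pairs of eigenvalues of $\tau(x)$. The relations say that $y_{ab}=\tau_1^a\tau_2^b\,y_{00}$ and $\psi(\tau_1,\tau_2)\,y_{00}=0$. So a representation $x$ with $d_1$ invertible lifts to $\Omega$ if and only if $\Xi(x)$ is non-empty.

The variety $\{(x,y,\epsilon):\epsilon\in\Xi(x)\}\subset\Omega\times E$ is therefore finite and surjective over $\Omega$. Over a dense open subset of each irreducible component $\Omega_j$, it is \'etale of some degree $k_j\ge1$. Adding up the points of $\Xi(x)$ in the group law of $E$ defines a rational map $g_j$ from $\Omega_j$ to $E$.

Suppose every $g_j$ is constant, with value $\epsilon_j$. By taking limits, at every point of $\Omega_j$ the element $\epsilon_j$ is a sum of $k_j$ points of $\Xi(x)$, with repetitions allowed. By \S\ref{sec:cubic}, infinitely many $\epsilon\in E$ then satisfy one of the finitely many equations $k_j\epsilon=\epsilon_j$. This is impossible. So some $g_j$ is non-constant, and we conclude by Lemma~\ref{lem:elliptic} and Theorem~\ref{thm:criterion}.
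\end{proof}

\end{document}
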